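\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\CA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\ssrk}{\mathrm{rank}_F^{\mathrm{ss}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Adm}{Adm}
\newcommand{\KAdm}{{}^{K}\!\Adm}
\newcommand{\s}{\sigma}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Basic loci of Coxeter type]{Basic loci of Coxeter type: a short proof of the dimension criterion and the classification}
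\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz, He and Nie showed that a basic generalized affine Deligne--Lusztig variety of parahoric level is of Coxeter type exactly when its dimension is the semisimple rank of the $\s$-centralizer, and they classified these cases. We give a simpler proof. The dimension criterion follows, with no distinction of Dynkin types, from the chain property of the Bruhat order. The classification rests on an inequality for fixed spaces of products of reflections, and needs no computation of admissible sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
For some Shimura varieties, the basic locus of the special fiber is a union of classical Deligne--Lusztig varieties attached to Coxeter elements, arranged according to a Bruhat--Tits building. The model example is the unitary case of signature $(1,n-1)$, treated by Vollaard and Wedhorn \cite{VW}. G\"ortz and He \cite{GH15} turned this behavior into a group-theoretic condition, and G\"ortz, He and Nie \cite{GHN24} determined when it holds, for all groups and all parahoric levels. The purpose of this paper is to simplify the proof of their theorem.

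\subsection{}
Let $\bG$ be a connected reductive group over a non-archimedean local field $F$, let $\mu$ be a geometric conjugacy class of cocharacters, and let $K$ be a rational parahoric level. Let $\tau$ represent the basic class in $B(\bG,\mu)$, and let $\bJ_\tau$ be its $\s$-centralizer. The basic locus is modeled by the variety $X(\mu,\tau)_K$, which is a union of EKOR strata indexed by elements of the Iwahori--Weyl group. The notation is recalled in Section~\ref{sec:prelim}.

\begin{definition}[\cite{GH15}, \cite{GHN24}]\label{def:cox}
We call $(\bG,\mu,K)$ \emph{of Coxeter type} if each non-empty EKOR stratum of $X(\mu,\tau)_K$ is indexed by a twisted Coxeter element of a finite standard parabolic subgroup.
\end{definition}

\emph{Throughout, $\mu$ is assumed to be non-central in each $F$-simple factor of $\bG_{\rm ad}$.} We prove the following three statements, which are Theorems 1.2--1.4 of \cite{GHN24} and together give its Theorem~4.6.

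\begin{theorem}\label{thm:bound}
One has $\dim X(\mu,\tau)_K\ge \ssrk(\bJ_\tau)$.
\end{theorem}

\begin{theorem}\label{thm:main}
These three conditions are equivalent.
\begin{enumerate}
\item $(\bG,\mu,K)$ is of Coxeter type.
\item $\dim X(\mu,\tau)_K=\ssrk(\bJ_\tau)$.
\item Every admissible triple $(\xi,J,K')$ with $K'\supseteq K$ satisfies
\[
\<\underline\mu,2\rho\>\le |K'_\xi/\s|+\ssrk(\bJ_\tau).
\]
\end{enumerate}
\end{theorem}

Here $|K'_\xi/\s|$ is the number of $\s$-orbits in $K'_\xi$. Admissible triples are defined in Section~\ref{sec:triples}. As in \cite{GHN24}, they are defined for $F$-simple groups, so (3) is read factor by factor.

\begin{theorem}\label{thm:class}
Let $\bG$ be quasi-simple over $F$, with $\mu$ non-central in each $\breve F$-simple factor. Then $(\bG,\mu,K)$ is of Coxeter type if and only if, up to an isomorphism of $(\tS,\s,W_0\underline\mu,K)$, the triple $(\tS,\s,\underline\mu)$ occurs in Table~\ref{tab} and $K$ contains the set $K_{\min}$ given there.
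\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlllccc}
\toprule
& $(\tS,\s,\underline\mu)$ & & $\tS-K_{\min}$ & $L$ & $r_\bG$ & $r_\bJ$\\
\midrule
1 & $(\tilde A_n,\ \id,\ \omega_1^\vee)$ & $n\ge1$ & $\tS$ & $n$ & $n$ & $0$\\
2 & $(\tilde A_n,\ i\mapsto i-1,\ \omega_1^\vee)$ & $n\ge1$ & $\tS$ & $n$ & $0$ & $n$\\
3 & $(\tilde A_{2m},\ i\mapsto -i,\ \omega_1^\vee)$ & $m\ge1$ & $\{0\}$ & $2m$ & $m$ & $m$\\
4 & $(\tilde A_{2m+1},\ i\mapsto -i,\ \omega_1^\vee)$ & $m\ge1$ & $\{0,m+1\}$ & $2m+1$ & $m+1$ & $m$\\
5 & $(\tilde A_n,\ \id,\ \omega_1^\vee+\omega_n^\vee)$ & $n\ge2$ & $\{0\}$ & $2n$ & $n$ & $n$\\
6 & $(\tilde A_n\times\tilde A_n,\ \text{swap},\ (\omega_1^\vee,\omega_n^\vee))$ & $n\ge1$ & $\{0\}\sqcup\{0\}$ & $2n$ & $n$ & $n$\\
7 & $(\tilde B_n,\ \id,\ e_1)$ & $n\ge2$ & $\{0,n\}$ & $2n-1$ & $n$ & $n-1$\\
8 & $(\tilde B_n,\ 0\leftrightarrow1,\ e_1)$ & $n\ge2$ & $\{n\}$ & $2n-1$ & $n-1$ & $n$\\
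9 & $(\tilde C_n,\ \id,\ e_1)$ & $n\ge1$ & $\{0,n\}$ & $2n$ & $n$ & $n$\\
10 & $(\tilde D_n,\ \id,\ e_1)$ & $n\ge3$ & $\{0,n\}$ & $2n-2$ & $n$ & $n-2$\\
11 & $(\tilde D_n,\ n-1\leftrightarrow n,\ e_1)$ & $n\ge3$ & $\{0\}$ & $2n-2$ & $n-1$ & $n-1$\\
\bottomrule
\end{tabular}
\medskip
\caption{The data of Coxeter type, with labels and coordinates as in \cite{Bou}. Here $L=\<\underline\mu,2\rho\>$, and $r_\bG$, $r_\bJ$ are the semisimple $F$-ranks of $\bG$ and $\bJ_\tau$.}\label{tab}
\end{table}

In rows 7--11 we have $e_1=\omega_1^\vee$, except that $(\tilde C_1,e_1)=(\tilde A_1,2\omega_1^\vee)$. Since $(\tilde B_2,e_1)\cong(\tilde C_2,\omega_2^\vee)$ and $(\tilde D_3,e_1)\cong(\tilde A_3,\omega_2^\vee)$, the five exceptional cases of \cite{GHN24} are the first members of these five rows.

\subsection{Comparison with previous results}
G\"ortz and He \cite{GH15} treated the levels which omit a single vertex. For general level, the only proof we know is that of \cite{GHN24}. Later work extends the class of tractable cases \cite{SV}, or characterizes Coxeter type by the $\mathbb J$-stratification, using results of \cite{GHN24}; see \cite{Sh}.

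In \cite{GHN24}, the implication $(2)\Rightarrow(1)$ passes through the whole classification. Levels are excluded in fifteen separate cases. For the sixteen data which remain, the admissible elements of finite $\s$-support are listed, by computations which are not printed. That no other elements contribute is a matter of full Hodge--Newton decomposability, for which \cite{GHN24} recalls the main theorem of \cite{GHN19}. Two observations replace most of this.

\begin{itemize}
\item The length of an element minus the number of orbits in its $\s$-support is monotone in the Bruhat order. So above any non-Coxeter element of finite $\s$-support there is a stratum whose dimension is too large (Proposition~\ref{prop:chain}). This gives Theorem~\ref{thm:bound} and $(1)\Leftrightarrow(2)$ without any classification.
\item Linear algebra shows that always $\<\underline\mu,2\rho\>\ge\ssrk(\bG)+\ssrk(\bJ_\tau)$, and equality implies full Hodge--Newton decomposability (Proposition~\ref{prop:rank} and Corollary~\ref{cor:HN}). Condition (3) forces equality, which makes the classification short and removes the dependence on the main theorem of \cite{GHN19}.
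\end{itemize}

The implication $(3)\Rightarrow(1)$ still goes through Table~\ref{tab}, but a length estimate replaces the lists of admissible elements. We do not recover those lists.

Several ingredients are borrowed, and are proved again here. Lemma~\ref{lem:scott}(b) is an affine form of Scott's inequality \cite{Sc}. Length is also compared with twisted reflection length in \cite{NSY}. Lemma~\ref{lem:trans}(b) is known; compare \cite[Theorem 6.1]{He16}, \cite{HH} and \cite{HN17}. Proposition~\ref{prop:DL}(b), with its induction, is \cite[Proposition 3.1]{GHN24}. The test elements $t^\xi c$ of Proposition~\ref{prop:13} come from \cite{GHN19} and \cite[Lemma 4.3]{GHN24}. The product decomposition at the end of Step (III) is noted in \cite[\S7]{GHN24} as a consequence of the lists.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the general facts that we quote. Section~\ref{sec:dim} proves Theorem~\ref{thm:bound} and the equivalence of (1) and (2). Section~\ref{sec:class} treats condition (3) and the classification.

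\section{Coxeter type}\label{sec:prelim}

\subsection{Setup}
Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\s$. Fix a $\s$-stable alcove $\fa$ in a $\s$-stable apartment $\CA$ of $\bG$ over $\breve F$, with Iwahori subgroup $\brI$. We write $\tW=X_*\rtimes W_0$ for the Iwahori--Weyl group and $(W_a,\tS)$ for the affine Coxeter system, and we identify $\tS$ with its diagram. The level is a $\s$-stable subset $K\subset\tS$ which generates a finite group $W_K$, and $\brK$ is its parahoric subgroup. Let ${}^K\tW$ be the set of $w\in\tW$ which are minimal in $W_Kw$.

Let $\underline\mu\in X_*$ be the image of the dominant representative of $\mu$. From now on we write $\mu$ for it as well. Put
\[
\Adm(\mu)=\{w;\ w\le t^\xi\text{ for some }\xi\in W_0\mu\},\qquad \KAdm(\mu)=\Adm(\mu)\cap{}^K\tW .
\]
All these $t^\xi$ have length $L=\<\mu,2\rho\>$. Let $\tau$ be the element of length zero in $W_at^\mu$. The varieties that we study are
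\begin{align*}
X_w(\tau)&=\{g\brI;\ g^{-1}\tau\s(g)\in\brI w\brI\},\\
X(\mu,\tau)_K&=\{g\brK;\ g^{-1}\tau\s(g)\in\brK\Adm(\mu)\brK\}.
\end{align*}

For $w\in W_a\tau$, passing to the adjoint group changes neither the non-emptiness nor the dimension of $X_w(\tau)$, and all our constructions respect products (cf.\ \cite[\S3.3]{GHN19}). If Theorem~\ref{thm:bound} holds for each factor, then equality for the product means equality for each factor. \emph{So we assume from now on that $\bG$ is adjoint and $F$-simple.} Then $\s$ permutes the components of $\tS$ transitively, and $\mu\neq0$.

\subsection{The apartment}\label{sec:apt}
Let $V=X_*\otimes\mathbb R$, with an inner product invariant under $W_0$ and $\s$. The element $t^\lambda$ acts on $\CA$ by $x\mapsto x+\lambda$. The walls are the zero sets of the affine roots $\alpha+k$, where $k\in\mathbb Z$ and $\alpha$ runs through the \'echelonnage root system. For $s\in\tS$, let $a_s$ be the simple affine root, positive on $\fa$, and let $\alpha_s$ be its linear part. Thus $s(x)=x-a_s(x)\alpha_s^\vee$.

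For $I\subseteq\tS$, let $V_I$ be the span of the $\alpha_s^\vee$ with $s\in I$. Call $\lambda\in V$ \emph{$I$-dominant} if $\<\lambda,\alpha_s\>\ge0$ for all $s\in I$. Affine maps $g$ act on $V$ through their linear parts, and $V^g$ denotes the space of fixed vectors. If $W_I$ is finite, every $W_I$-orbit in $V$ contains an $I$-dominant element. We write $\lambda^\diamond$ for the $\s$-average of $\lambda$, which is its orthogonal projection to $V^\s$.

Let $\delta$ be an automorphism of $\CA$ which preserves the set of walls and $\fa$, and which is transitive on the components of $\tS$. Put $r(\delta)=|\tS/\delta|-1$. The linear relations among the $\alpha_s^\vee$ are generated by one relation with positive coefficients for each component. Hence the $\delta$-averages of the $\alpha_s^\vee$, one for each orbit, span $V^\delta$ and satisfy a single relation, whose coefficients are positive. Therefore
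\begin{equation}\label{eq:basis}
\dim V^\delta=r(\delta),\quad\text{and any $r(\delta)$ of these averages form a basis of $V^\delta$.}
\end{equation}
If $I\subsetneq\tS$ is $\delta$-stable, then $W_I\rtimes\<\delta\>$ is finite, so it fixes a point of $\CA$.

We apply this to $\s$ and to $\theta=\tau\s$. The numbers $r_\bG=r(\s)$ and $r_\bJ=r(\theta)$ are the semisimple $F$-ranks of $\bG$ and $\bJ_\tau$; see \cite[\S1.9]{Ko}.

\subsection{Spherical, Coxeter and basic elements}
For $w\in W_a\tau$, let $o(w)$ be the number of $\theta$-orbits in $\tS$ which meet the support of $w\tau^{-1}$. The union of these orbits is the \emph{$\s$-support} of $w$. Clearly $o(w)\le\ell(w)$. We call $w$
\begin{itemize}
\item \emph{spherical} if $o(w)\le r_\bJ$, that is, if its $\s$-support generates a finite group;
\item \emph{$\s$-Coxeter} if $\ell(w)=o(w)$;
\item \emph{basic} if $w\s$ fixes a point of $\CA$.
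\end{itemize}
Since $w\s=(w\tau^{-1})\theta$, spherical elements are basic. A basic element has Newton point zero, so its representatives are $\s$-conjugate to $\tau$, and $X_w(\tau)\ne\emptyset$.

In these terms, Definition~\ref{def:cox} says that \emph{every $w\in\KAdm(\mu)$ with $X_w(\tau)\neq\emptyset$ is spherical and $\s$-Coxeter.}

\subsection{Quoted results}
We use three general facts about affine Deligne--Lusztig varieties, with the convention $\dim\emptyset=-\infty$.

\begin{enumerate}
\item[(G1)] The variety $X(\mu,\tau)_K$ is the disjoint union of the images of the $X_w(\tau)$ for $w\in\KAdm(\mu)$, the \emph{EKOR strata} (\cite[\S3.4]{GH15}, \cite[\S6]{He16}). The projection has finite fibers on each of these $X_w(\tau)$ (\cite[proof of Theorem 6.21]{HR}). Hence, as recorded for instance in \cite{Sa},
\[
\dim X(\mu,\tau)_K=\max_{w\in\KAdm(\mu)}\dim X_w(\tau).
\]
\item[(G2)] Call $w\mapsto sw\s(s)$, for $s\in\tS$, a \emph{move}. A move which preserves the length preserves $\dim X_w(\tau)$. If it lowers the length, then
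\[
\dim X_w(\tau)=1+\max\{\dim X_{sw}(\tau),\ \dim X_{sw\s(s)}(\tau)\}.
\]
See \cite[proof of Theorem 1.6]{DL} and \cite[Corollary 2.5.3]{GH10}.
\item[(G3)] Every $w\in W_a\tau$ can be brought to minimal length in its $\s$-conjugacy class by moves which do not raise the length \cite{HN14}. If $w$ has minimal length, then $X_w(\tau)\neq\emptyset$ exactly when $w$ is basic, and then $\dim X_w(\tau)=\ell(w)$ \cite[Theorems 3.5 and 4.8]{He14}.
\end{enumerate}

We also use two properties of Coxeter groups \cite[Proposition 2.5.1 and Theorem 2.5.5]{BB}. The projection $\tW\to{}^K\tW$ preserves the Bruhat order. Any two comparable elements of ${}^K\tW$ are joined by a chain in ${}^K\tW$ whose lengths are consecutive.

\section{Some dimension estimates}\label{sec:dim}

Sections~\ref{sec:chains} and~\ref{sec:fixed} concern only the affine Weyl group. They apply to any non-zero coweight $\mu$, with $\s$ any automorphism $\delta$ as in Section~\ref{sec:apt}.

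\subsection{Chains in the admissible set}\label{sec:chains}

\begin{lemma}\label{lem:trans}
\textup{(a)} Let $\lambda\in X_*$ and $y\in W_K$. Then $t^\lambda y\in{}^K\tW$ if and only if $\lambda$ is $K$-dominant and $\<\lambda,\alpha_s\>>0$ for all $s\in K$ with $sy<y$. In this case $\ell(t^\lambda y)=\ell(t^\lambda)-\ell(y)$, and so $t^\lambda y\le t^\lambda$.

\textup{(b)} Every $w\in{}^K\tW\cap W_K\Adm(\mu)W_K$ satisfies $w\le t^\xi$ for some $K$-dominant $\xi\in W_0\mu$.
\end{lemma}

\begin{proof}
(a) Let $a$ run through the positive affine roots of $W_K$, with linear parts $\alpha$. An element $w$ lies in ${}^K\tW$ if and only if the $a_s$ with $s\in K$, or equivalently all the $a$, are positive on $w\fa$. On $y\fa$, each $a$ takes its values in $(0,1)$ or in $(-1,0)$, and for $a=a_s$ the second case means $sy<y$. This gives the criterion.

Suppose that it holds. Each of the $\ell(y)$ walls between $t^\lambda y\fa$ and $t^\lambda\fa$ has the form $a=\<\lambda,\alpha\>$, with $0<a<\<\lambda,\alpha\>$ on $t^\lambda y\fa$. These inequalities then hold on $\fa$ too. So none of these walls separates $\fa$ from $t^\lambda y\fa$, and $\ell(t^\lambda)=\ell(t^\lambda y)+\ell(y)$.

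(b) Choose $\xi'\in W_0\mu$ such that $t^{\xi'}$ lies above some element of $W_KwW_K$, and let $z$ be the longest element of $W_Kt^{\xi'}W_K$. The set of elements below $z$ is $W_K$-invariant on both sides, so $w\le z$. Hence $w$ lies below the minimal element of $W_Kz$. That element has the form $t^\xi y$ with $\xi\in W_0\mu$ and $y\in W_K$, and (a) applies to it.
\end{proof}

\begin{lemma}\label{lem:supp}
For all $\xi\in W_0\mu$ we have $o(t^\xi)\ge r_\bJ$.
\end{lemma}

\begin{proof}
Let $U\ne0$ be the span of the coroots $\alpha^\vee$ with $\<\xi,\alpha\>\neq0$. A reflection $s_\beta$ either fixes $\xi$ or has $\beta^\vee\in U$, and in both cases it preserves $U$. So $U$ contains an irreducible summand of the $W_0$-module $V$.

Let $I$ be the $\s$-support of $t^\xi$. If $\<\xi,\alpha\>\ne0$, some wall of direction $\alpha$ separates $\fa$ from $t^\xi\fa$, and the reflection in this wall lies in $W_I$. Thus $U\subseteq V_I$. As $V_I$ is $\theta$-stable, $V_I=V$. Taking $\theta$-averages, we see that $V^\theta$ is spanned by $o(t^\xi)$ vectors.
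\end{proof}

\begin{proposition}\label{prop:chain}
For each spherical $w\in\KAdm(\mu)$ there is a spherical $w'\in\KAdm(\mu)$ with
\[
\ell(w')\ge r_\bJ+\ell(w)-o(w).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trans} there is a chain $w=w_0<w_1<\dots<w_k=t^\xi$ in ${}^K\tW$ with consecutive lengths and $\xi\in W_0\mu$. It lies in $\KAdm(\mu)$. A reduced word for $w_i$ arises from one for $w_{i+1}$ by deleting a letter. So at each step $o$ increases by $0$ or $1$, and $\ell-o$ does not decrease. Since $o(w_0)\le r_\bJ\le o(w_k)$, some $w_i$ has $o(w_i)=r_\bJ$. Take $w'=w_i$.
\end{proof}

\subsection{Fixed spaces}\label{sec:fixed}

\begin{lemma}\label{lem:scott}
Let $\delta$ be as in Section~\ref{sec:apt}, and let $g=s_1\cdots s_l\,\delta$ with arbitrary $s_1,\dots,s_l\in\tS$.

\textup{(a)} If the $s_i$ lie in distinct $\delta$-orbits and $l\le r(\delta)$, then $\delta$ and all the $s_i$ act trivially on $V^g$.

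\textup{(b)} If the $s_i$ meet every $\delta$-orbit, then $\dim V^g\le l-r(\delta)$. The inequality is strict if $g$ fixes a point of $\CA$.
\end{lemma}

\begin{proof}
View $\CA$ as the hyperplane $V\times\{1\}$ in $\hat V=V\oplus\mathbb R$, and extend affine maps and affine functions linearly to $\hat V$. With $c_i(x)=a_{s_i}(s_{i+1}\cdots s_l\delta x)$ we have
\[
gx=\delta x-\sum_{i=1}^l c_i(x)\,\alpha_{s_i}^\vee\qquad(x\in\hat V).
\]
Let $R\subseteq\mathbb R^l$ be the space of linear relations among the $\delta$-averages of $\alpha_{s_1}^\vee,\dots,\alpha_{s_l}^\vee$. Since $\delta x-x$ has average zero, $c=(c_i)$ defines a linear map $\hat V^g\to R$. If $x$ is in its kernel, then descending induction on $i$ gives $a_{s_i}(\delta x)=0$ for all $i$. So $x=\delta x$, and $a_{s_i}(x)=0$ for all $i$.

In case (a) we have $R=0$ by \eqref{eq:basis}, and the claim follows. In case (b) we have $\dim R=l-r(\delta)$. An element of the kernel is now annihilated by all $a_s$ with $s\in\tS$, so it is zero. Hence $\dim\hat V^g\le l-r(\delta)$. Finally $V^g\subseteq\hat V^g$, and the inclusion is strict if $g$ fixes a point of $\CA$.
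\end{proof}

\begin{proposition}\label{prop:rank}
We have $L\ge r_\bG+r_\bJ$.
\end{proposition}

\begin{proof}
If $r_\bG=0$, this follows from Lemma~\ref{lem:supp}. Let $r_\bG>0$. The $\s$-translates of $W_0\mu$ span $V$, so some $\xi\in W_0\mu$ has $\xi^\diamond\neq0$. Then $t^\xi$ is not basic, since a fixed point $x$ of $t^\xi\s$ would give $\xi=x-\s x$. So $t^\xi$ is not spherical. Lemma~\ref{lem:scott}(b), applied to a reduced expression $t^\xi\s=s_1\cdots s_L\theta$, gives $r_\bG=\dim V^{t^\xi\s}\le L-r_\bJ$.
\end{proof}

\subsection{Deligne--Lusztig reduction}
For $w\in W_a\tau$ put
\[
h(w)=\ell(w)-\dim V^{w\s}.
\]
Multiplication by a reflection changes the dimension of a fixed space by at most one. Therefore $w'\le w$ implies $h(w')\le h(w)$.

\begin{proposition}\label{prop:DL}
Let $w\in W_a\tau$ with $X_w(\tau)\neq\emptyset$.
\begin{enumerate}
\item[(a)] If $w$ is spherical, then $\dim X_w(\tau)=\ell(w)$.
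\item[(b)] In all cases, $\dim X_w(\tau)\ge o(w)$.
\item[(c)] If $w$ is not spherical, then $h(w)>r_\bJ$.
\end{enumerate}
\end{proposition}

\begin{proof}
For basic $w$, part (c) is Lemma~\ref{lem:scott}(b). By (G3), all three parts therefore hold if $w$ has minimal length in its $\s$-conjugacy class. For the other elements we use induction on the length.

A move conjugates $w\s$, so it preserves $\dim V^{w\s}$ and the property of being basic. A length-preserving move also preserves the $\s$-support. Indeed, a move by an element of the $\s$-support cannot enlarge it, while a move by any other $s$ either fixes $w$ or raises its length; and moves are involutions. By (G2) and (G3), we may thus assume that $sw\s(s)<sw<w$ for some $s\in\tS$.

Choose $w'\in\{sw,sw\s(s)\}$ with $\dim X_w(\tau)=1+\dim X_{w'}(\tau)$. Only letters in the $\theta$-orbit of $s$ have been removed from $w\tau^{-1}$, so $o(w')\ge o(w)-1$. This gives (b). If $w$ is spherical, then so are $sw$ and $sw\s(s)$, and (G2) gives (a). For (c) we may assume that $w$ is not basic. Then $sw\s(s)$ is not basic, hence not spherical. So $w'\ge sw\s(s)$ is not spherical either, and $h(w)\ge h(w')>r_\bJ$.
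\end{proof}

\begin{corollary}\label{cor:HN}
If $L=r_\bG+r_\bJ$, then every $w\in\Adm(\mu)$ with $X_w(\tau)\ne\emptyset$ is spherical.
\end{corollary}

\begin{proof}
If $w\le t^\xi$ with $\xi\in W_0\mu$, then $h(w)\le h(t^\xi)=L-r_\bG=r_\bJ$. Apply Proposition~\ref{prop:DL}(c).
\end{proof}

The conclusion is the form of full Hodge--Newton decomposability that is used in \cite{GHN24}.

\subsection{The dimension criterion}

\begin{proof}[Proof of Theorem~\ref{thm:bound}, and of $(1)\Leftrightarrow(2)$ in Theorem~\ref{thm:main}]
By (G1) and Propositions~\ref{prop:chain} and~\ref{prop:DL}(a), every spherical $w\in\KAdm(\mu)$ satisfies
\begin{equation}\label{eq:key}
\dim X(\mu,\tau)_K\ge r_\bJ+\ell(w)-o(w).
\end{equation}
For $w=\tau$ this is Theorem~\ref{thm:bound}.

Now let $w\in\KAdm(\mu)$ with $X_w(\tau)\neq\emptyset$. If (1) holds, then $\dim X_w(\tau)=\ell(w)=o(w)\le r_\bJ$, and (2) follows. If (2) holds, then $o(w)\le\dim X_w(\tau)\le r_\bJ$ by Proposition~\ref{prop:DL}(b). So $w$ is spherical, and \eqref{eq:key} forces $\ell(w)=o(w)$. This is (1).
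\end{proof}

\section{Classification}\label{sec:class}

\subsection{Admissible triples}\label{sec:triples}
By a \emph{level} we mean any proper $\s$-stable subset of $\tS$. A level is maximal exactly when it consists of $r_\bG$ orbits.

\begin{definition}[{\cite[Definition 4.2]{GHN24}}]
Let $K'\subseteq J$ be levels with $J$ maximal, let $\xi\in W_0\mu$, and let $\xi_J$ be the orthogonal projection of $\xi$ to $V_J$. The triple $(\xi,J,K')$ is \emph{admissible} if $\xi$ is $K'$-dominant and $\xi_J^\diamond\in V_{K'}$. In that case $K'_\xi$ is the union of the connected components $C$ of $K'$ for which $\xi^\diamond$ is not orthogonal to $V_C$.
\end{definition}

By \eqref{eq:basis} we have $V^\s\subseteq V_J$, so $\xi_J^\diamond=\xi^\diamond$. Thus $J$ plays no role, and we speak of \emph{admissible pairs} $(\xi,K')$. For such a pair, $K'_\xi$ is $\s$-stable and $\xi^\diamond\in V_{K'_\xi}$.

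\begin{proposition}\label{prop:13}
In Theorem~\ref{thm:main}, \textup{(1)} implies \textup{(3)}.
\end{proposition}

\begin{proof}
Let $(\xi,K')$ be admissible with $K'\supseteq K$. We choose one vertex from each $\s$-orbit in $K'_\xi$, as follows. First, in each $\s$-orbit of components of $K'_\xi$, choose a vertex $s$ with $\<\xi,\alpha_s\>>0$. Such a vertex exists by the definition of $K'_\xi$. Then, as long as some orbit is not represented, there is an edge from a represented orbit to an unrepresented one. After applying a power of $\s$, this edge starts at a chosen vertex, and we choose its other end.

Let $c$ be the product of the chosen reflections, in the order of choice. Its letters are distinct, and each letter chosen in the second stage is preceded by one that does not commute with it. So $sc<c$ implies $\<\xi,\alpha_s\>>0$. Lemma~\ref{lem:trans}(a), applied to $K'$, shows that $w=t^\xi c$ lies in $\KAdm(\mu)$ and has length $L-|K'_\xi/\s|$.

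By Lemma~\ref{lem:scott}(a), every vector in $V^{c\s}$ is $\s$-fixed and orthogonal to $V_{K'_\xi}$. It is therefore orthogonal to $\xi^\diamond$, and so to $\xi$. Hence $\xi=v-c\s v$ for some $v\in V$. If $x\in\CA$ is a fixed point of $W_{K'}\rtimes\<\s\>$, then $w\s$ fixes $x+v$. So $w$ is basic and $X_w(\tau)\neq\emptyset$. Now (1) gives $\ell(w)\le r_\bJ$, which is the inequality in (3).
\end{proof}

\begin{lemma}\label{lem:AB}
Assume \textup{(3)}. Then $L=r_\bG+r_\bJ$, and the following hold for every $\xi\in W_0\mu$.
\begin{enumerate}
\item[(A)] If $J\supseteq K$ is a maximal level and $C\ne\emptyset$ is a $\s$-stable union of components of $J$, then $\xi$ is not orthogonal to $V_C$.
\item[(B)] If $K'\supseteq K$ is a level which is not maximal, then $\xi^\diamond\notin V_{K'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an admissible pair $(\xi,K')$ with $K'\supseteq K$, condition (3) and Proposition~\ref{prop:rank} give
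\[
L\le|K'_\xi/\s|+r_\bJ\le r_\bG+r_\bJ\le L.
\]
Such pairs exist: take $K'$ maximal and $\xi$ dominant for it. Hence $L=r_\bG+r_\bJ$, and for every such pair $K'_\xi$ is a maximal level.

A counterexample $\xi$ to (A) remains one under the action of $W_J$, so we may take it $J$-dominant. Then $(\xi,J)$ is admissible and $J_\xi\subseteq J-C$ is not maximal, a contradiction. A counterexample to (B) remains one under $W_{K'}$, which changes $\xi$ by elements of $V_{K'}$. So we may take it $K'$-dominant, and $(\xi,K')$ gives the same contradiction.
\end{proof}

\subsection{Strategy}
Consider the condition
\begin{equation}\tag{$*$}
L=r_\bG+r_\bJ,\quad\text{and every spherical element of $\KAdm(\mu)$ is $\s$-Coxeter.}
\end{equation}
By Corollary~\ref{cor:HN}, it implies (1). In Steps (I)--(III) we assume that $\mu$ is non-zero on every component of $\tS$. Steps (I) and (II) show that a datum satisfying (3) is as in Table~\ref{tab}. Step (III) shows that the data in the table satisfy $(*)$. All three steps concern only the affine Weyl group. The extra assumption is removed in Section~\ref{sec:end}.

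\subsection{Step (I): The coweight}
Assume (3), and let $n$ be the rank of one irreducible factor of the root system. Then $L=r_\bG+r_\bJ\le2n$. By \cite[Plates I--IX]{Bou}, the numbers $\<\omega_i^\vee,2\rho\>$ are
\[
\begin{array}{ll}
A_n:\ i(n+1-i),\qquad & C_n:\ i(2n+1-i)\ \text{ for } i<n,\ \text{ otherwise } n(n+1)/2,\\[2pt]
B_n:\ i(2n-i), & D_n:\ i(2n-1-i)\ \text{ for } i<n-1,\ \text{ otherwise } n(n-1)/2.
\end{array}
\]
For $E_6,E_7,E_8,F_4,G_2$ their minima are $16,27,58,16,6$. These exceed $2n$, so the exceptional types do not occur. In the classical types the numbers are at least $n$, with equality only for $\omega_1^\vee$ and $\omega_n^\vee$ in type $A_n$. In particular $\tS$ has at most two components.

Suppose that there are two. Then they have type $\tilde A_n$, both components of $\mu$ lie in $\{\omega_1^\vee,\omega_n^\vee\}$, and $r_\bG=r_\bJ=n$. So $\s^2=\theta^2=1$. Identify the two components by $\s$. Then $\tau\s(\tau)=\theta^2=1$ says that the sum of the two components of $\mu$ lies in the coroot lattice. This is the datum of row~6.

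Now let $\tS$ be connected. Proposition~\ref{prop:rank}, applied with the identity in place of $\s$, gives $L\ge n+\dim V^\tau$. On the other hand,
\[
L=\dim V^\s+\dim V^\theta\le n+\dim(V^\s\cap V^\theta)\le n+\dim V^\tau .
\]
So equality holds throughout, and $V^\tau\subseteq V^\s$. Both $\s$ and $\tau$ fix the barycenter of the simplex $\fa$. Hence $\s$ fixes every $\tau$-fixed point, in particular the barycenter of each $\tau$-orbit of vertices. We have shown:
\begin{equation}\label{eq:split}
L=n+\dim V^\tau,\quad\text{and $\s$ preserves each $\tau$-orbit in $\tS$.}
\end{equation}
In particular, $L=2n$ forces $\tau=1$, which means that $\mu$ is in the coroot lattice.
\begin{itemize}
\item If $\mu$ is not fundamental, then the type is $A_n$, we have $L=2n$, and $\mu$ is a sum of two elements of $\{\omega_1^\vee,\omega_n^\vee\}$. So $\mu=\omega_1^\vee+\omega_n^\vee$.
\item Let $\mu=\omega_i^\vee$ in type $A_n$, where by symmetry $2i\le n+1$. Then \eqref{eq:split} reads $(i-1)(n-i)=\gcd(i,n+1)-1$. The right side is at most $i-1$, so $i=1$ or $(n,i)=(3,2)$.
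\item In types $B$, $C$, $D$, up to triality and $B_2\cong C_2$, the bound $L\le2n$ leaves only $\omega_1^\vee$, together with $\omega_3^\vee$ in $C_3$ and $\omega_4^\vee,\omega_5^\vee$ in $D_5$. The last three have $L=2n$ but are not in the coroot lattice, so they are excluded.
\end{itemize}
With the low rank conventions of the introduction, $(\tS,\mu)$ is therefore one of $(\tilde A_n,\omega_1^\vee)$, $(\tilde A_n,\omega_1^\vee+\omega_n^\vee)$ with $n\ge2$, $(\tilde B_n,e_1)$, $(\tilde C_n,e_1)$ and $(\tilde D_n,e_1)$.

\subsection{Step (II): The Frobenius and the level}

\subsubsection{The case $(\tilde A_n,\omega_1^\vee)$}
Here $\alpha_i=e_i-e_{i+1}$ with indices modulo $n+1$, the orbit $W_0\mu$ consists of the images of the $e_i$, and $\tau$ is the rotation $i\mapsto i+1$.

If $\s$ is the rotation by $k$, then $L=r_\bG+r_\bJ$ reads $\gcd(k,n+1)+\gcd(k+1,n+1)=n+2$. Two proper divisors of $n+1$ have sum at most $n+1$. So $k\equiv0$ or $k\equiv-1$, which gives rows 1 and~2.

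Otherwise $n\ge2$ and $\s$ is a reflection of the cycle $\tS$. Suppose that $K$ omits an orbit $\{i,j\}$ with two elements. One of the two complementary arcs, say $C=\{i+1,\dots,j-1\}$, is non-empty. It is $\s$-stable and its roots vanish on $e_i$, contrary to (A). So $K$ omits only fixed vertices. Rotating one of them to $0$ gives rows 3 and~4.

\subsubsection{The other cases of type $A$}
Let $\mu=\omega_1^\vee+\omega_n^\vee$ with $n\ge2$. Then $\s=\id$ by \eqref{eq:split}, and $W_0\mu$ is the set of all coroots. If a level $K'\supseteq K$ omits exactly two vertices, then $\xi=\alpha_s^\vee$ with $s\in K'$ contradicts (B). For the datum of row 6, the element $(e_1,-e_1)\in W_0\mu$ has $\s$-average zero, and (B) applies again. So in both cases $K$ is maximal. After a rotation we obtain rows 5 and~6.

\subsubsection{Types $B$, $C$ and $D$}
Here $W_0\mu=\{\pm e_1,\dots,\pm e_n\}$ and $\alpha_i=e_i-e_{i+1}$ for $0<i<n$. The remaining data are:
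\[
\begin{array}{c|ccc}
 & \alpha_0 & \alpha_n & \tau\\ \hline
\tilde B_n & -e_1-e_2 & e_n & 0\leftrightarrow1\\
\tilde C_n & -2e_1 & 2e_n & \id\\
\tilde D_n & -e_1-e_2 & e_{n-1}+e_n & 0\leftrightarrow1,\ \ n-1\leftrightarrow n
\end{array}
\]
Call the $\tau$-orbits of $0$ and $n$ the \emph{ends} of the diagram. By \eqref{eq:split}, $\s$ preserves both ends and fixes all other vertices. Exchanging the two vertices of an end preserves $W_0\mu$, and so does reversing the diagram in type $D$.

A vertex $i$ outside the ends must lie in $K$. Otherwise (A) fails for $J=\tS-\{i\}$, $C=\{0,\dots,i-1\}$ and $\xi=e_n$.

Next, $K$ cannot omit two vertices of one end, which by symmetry we may take to be $\{0,1\}$. For put $I=\{2,\dots,n\}$, so that $V_I$ is spanned by $e_2,\dots,e_n$. If $\s$ exchanges $0$ and $1$, then (A) fails for $J=C=I$ and $\xi=e_1$. If $\s$ fixes them, then (B) fails for $K'=I$ and $\xi=e_n$.

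Thus the non-empty set $\tS-K$ consists of at most one vertex from each end, and $\s$ is trivial on each end which it meets. Up to the symmetries just mentioned, this gives rows 7--11.

\subsection{Step (III): Verification of $(*)$}
Take a datum from Table~\ref{tab} and a level $K\supseteq K_{\min}$. The last three columns of the table are read off from the values of $\<\omega_i^\vee,2\rho\>$ and the actions of $\s$ and $\tau$ given above. They show that $L=r_\bG+r_\bJ$. By Proposition~\ref{prop:chain}, the rest of $(*)$ follows if
\begin{equation}\label{eq:length}
\ell(w)\le r_\bJ\quad\text{for all spherical }w\in\KAdm(\mu).
\end{equation}
In row 1 the only spherical element is $\tau$, and in row 2 we have $L=r_\bJ$. So it remains to consider rows 3--11.

\subsubsection{Maximal levels}
Let $K$ be maximal. It omits one vertex in each component of $\tS$, so the $\alpha_s^\vee$ with $s\in K$ form a basis of $V$. Let $w\in\KAdm(\mu)$ be spherical, with $\ell(w)>0$.

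\smallskip
\emph{Claim. We have $w=t^\lambda y$ with $y\in W_K$ and $\ell(t^\lambda)\le L$, where all coordinates of $\lambda^\diamond$ in this basis are positive.}
\smallskip

Suppose first that $K$ is special, that is, $W_K$ maps onto $W_0$. Then we can write $w=t^\lambda y$ with $y\in W_K$. By Lemma~\ref{lem:trans}(a), $\lambda$ is $K$-dominant and non-zero. By Lemma~\ref{lem:trans}(b), applied to $t^\lambda$, we have $\ell(t^\lambda)\le L$. The vector $\lambda^\diamond$ is $K$-dominant and non-zero in each irreducible summand of $V$, so its coordinates are positive.

The only level here which is not special is $K=\tS-\{n\}$ in type $\tilde B_n$. The only $K$-dominant element of $W_0\mu$ is then
\[
\lambda=-e_n=\tfrac12(\alpha_0^\vee+\alpha_1^\vee)+\alpha_2^\vee+\dots+\alpha_{n-1}^\vee=\lambda^\diamond ,
\]
so $w\le t^\lambda$. Exactly one wall between $\fa$ and $t^\lambda\fa$ has a short root as its direction. So $s_n$ occurs exactly once in a reduced word for $t^\lambda\tau^{-1}$, and at most once in one for $w\tau^{-1}$. Both words begin with $s_n$, since both elements lie in ${}^K\tW$. Hence $w$ and $t^\lambda$ lie in the same coset $s_nW_K\tau=s_n\tau W_K$. This proves the claim.

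Take the vertex fixed by $W_K$ and $\s$ as the origin, and let $I\subseteq K$ be the union of the $\s$-orbits which meet the support of $y$. Since $w$ is basic, there is $v\in V$ with
\[
\lambda=v-y\s v\in v-\s v+V_I .
\]
So $\lambda^\diamond\in V_I$, and the claim forces $I=K$. Thus $\ell(y)\ge r_\bG$, and Lemma~\ref{lem:trans}(a) gives
\[
\ell(w)=\ell(t^\lambda)-\ell(y)\le L-r_\bG=r_\bJ .
\]
This proves \eqref{eq:length}, and hence $(*)$, for maximal $K$.

\subsubsection{The other levels}
There remains $K=K_{\min}=\tS-\{s,s'\}$ in rows 4, 7, 9 and 10. In each of these rows, the graph of $\theta$-orbits in $\tS$ is a path whose two extremities are the orbits of $s$ and $s'$. In row 4 this path is $\{0,1\},\{-1,2\},\dots,\{-m,m+1\}$, and in the other rows $\theta=\tau$.

A spherical $w\in\KAdm(\mu)$ misses some orbit of the path. Hence $w=uu'\tau$, where $u$ is supported on the orbits before the missing one and $u'$ on the orbits after it, counted from the orbit of $s$. The elements $u$ and $u'$ commute, and their left descents are left descents of $w$. So $u$ has no left descent other than $s$, and $u'$ has none other than $s'$.

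Thus $u\tau$ and $u'\tau$, which lie below $w$, are spherical admissible elements, and they are minimal coset representatives for the maximal levels $\tS-\{s\}$ and $\tS-\{s'\}$ respectively. By the previous case both are $\s$-Coxeter. Their $\s$-supports are disjoint, so $w$ is $\s$-Coxeter. This completes the proof of $(*)$.

\subsection{End of the proof}\label{sec:end}
If $\mu$ is non-zero on every component of $\tS$, we have proved
\[
(1)\ \Longrightarrow\ (3)\ \Longrightarrow\ \text{the datum is as in Table~\ref{tab}}\ \Longrightarrow\ (*)\ \Longrightarrow\ (1).
\]
This gives Theorem~\ref{thm:class}. The first and last implications hold without the extra assumption. For Theorem~\ref{thm:main} it therefore remains to prove $(3)\Rightarrow(*)$ in general.

Delete the components of $\tS$ on which $\mu$ vanishes. On each remaining component, replace $\s$ by its least positive power which carries that component to a remaining one. All elements of $\Adm(\mu)$, including $\tau$, are trivial on the deleted components. So intersection with the new diagram gives bijections on $\s$-orbits, on $\theta$-orbits and on levels. The set $\KAdm(\mu)$, the functions $\ell$ and $o$ on it, and the numbers $L$, $r_\bG$, $r_\bJ$ are unchanged. Hence $(*)$ is unchanged.

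For $\xi\in W_0\mu$, the new average of $\xi$ is a positive multiple of the projection of $\xi^\diamond$ to the remaining summands of $V$. Since $\xi^\diamond$ and every level $K'$ are $\s$-stable, both the condition $\xi^\diamond\in V_{K'}$ and the set $K'_\xi$ are determined on these summands. Hence (3) is unchanged too. Steps (I)--(III), applied to the new datum, now give $(3)\Rightarrow(*)$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
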